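\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\ap}{\alpha'}
\newcommand{\arun}{\alpha'_{\rm run}}
\newcommand{\pa}{\partial}
\newcommand{\V}{{\cal V}}

\begin{document}

\title{\bf Beyond Galilean Boosts: V-duality for General Noncommutative
Open String and Yang-Mills Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The V-duality conjecture says that D-branes in Lorentz-related backgrounds
decouple to equivalent noncommutative theories, which are connected by Galilean
boosts. It has been tested for particular boosts of particular bound states. We
settle it, at the level of open string moduli and gravity duals, for Dp-branes
in an arbitrary constant background and for arbitrary Lorentz transformations,
including infinite ones. The equivalence always holds. The Lorentz group,
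however, contracts in general to a block triangular group whose boosts do not
commute. From an exact sum rule for the closed string light cone we find all the
groups that occur. There are $2^{p-1}$ types for odd $p$ and $2^{p-1}+2^{p/2}$
for even $p$, and light-like noncommutativity on a D3-brane gives a Heisenberg
group of boosts. When the open string moduli are held fixed, every V-duality is
nevertheless a Galilean boost up to rotations and symmetries. We give a D4-brane
limit in which no Galilean group suffices. The running string tension is
invariant in all cases.
\end{abstract}

\section{Introduction}

Gravity can be removed from string theory by suitable scaling limits, and
D-branes in a constant $B$-field supply some of the best understood examples. A
magnetic field leads to noncommutative Yang-Mills theory (NCYM)
\cite{sw,hi,mr}, a near-critical electric field to noncommutative open string
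theory (NCOS) \cite{sst,gmms}, and a null field to light-like NCYM
\cite{agm,aor,co}. In each case the closed string metric degenerates while the
open string metric stays finite. One would like to know what is left of the
Lorentz group of the closed string metric.

Chen and Wu \cite{cw} proposed that it survives as a duality, which they called
V-duality. In the formulation of Cai, Lu and Wu \cite{clw}, the conjecture makes
two claims about the theories decoupled from Lorentz-related backgrounds:
a) a Galilean boost takes one to the other, and b) they are equivalent. These
authors checked it in the gravity duals of the (F, D3) and (D1, D3) bound states,
for a boost perpendicular to the strings, and expected it to hold in general. The
same check was made for the (M5, M2) bound state in \cite{om}. General
backgrounds, including light-like ones, and boosts in other directions were left
open.

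Galilean groups adapted to strings and branes have since become central to
nonrelativistic string theory \cite{go,dgk,bcgm}. The NCOS and NCYM limits are
now understood as open string sectors of BPS decoupling limits with such a
symmetry \cite{gyy,blo}, and limits associated with intersecting branes have also
been studied \cite{ls}. The causal structure of the gravity duals, including the
light-like one, was worked out in \cite{hrr}. These works start from specified
scalings. As far as we know, it has not been determined which contractions of the
Lorentz group a D-brane can produce, or whether a transformation that diverges in
the limit can connect two inequivalent theories.

We answer both questions for every $p$ and every constant background, with no
ansatz for the scalings or for the Lorentz transformation. The results are these.
\begin{enumerate}
\item The V-duality group is block triangular, and its block sizes obey the
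selection rule (\ref{rule}). Every pattern that obeys the rule occurs. The group
is Galilean only when there are two blocks, and there can be as many as $p+1$.
\item Part b) always holds. Whenever two Lorentz-related backgrounds both
decouple, the limiting moduli differ by a linear, volume preserving change of
coordinates.
\item This change of coordinates can be taken in the V-duality group for every
NCOS limit, for every limit at fixed open string moduli, and for every
noncommutative limit with $p\le3$. In the first two cases part a) holds up to
rotations and symmetries.
\item Part a) is false in general. There is a D4-brane limit whose V-dual
theories do not lie in an orbit of any Galilean group.
\end{enumerate}

Three ingredients come from earlier work. Cooper, Danciger and Wienhard
\cite{cdw} showed that all limits of orthogonal groups under conjugation are
block triangular; our task is to find those that D-branes realize. Our tool is a
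sum rule for light cones, whose $p=3$ case is a form of a relation found by
Boillat in nonlinear electrodynamics \cite{boillat,gh}. Finally, we take the
gravity solutions for a general background from Berman et al.\ \cite{berman}.

In section 2 we derive the sum rule and its converse. In section 3 we classify
the V-duality groups, and in section 4 we treat arbitrary Lorentz
transformations. Section 5 applies the results to NCOS, NCYM and the M5-brane,
and contains the counterexample to part a). Section 6 deals with the gravity
duals and the running tension. Section 7 discusses the scope of the results.

\section{The Light Cones of a Dp-brane: A Sum Rule}

Let $g$ and $B$ be the constant closed string metric and two-form along a
Dp-brane. The open string moduli are given by \cite{sw}
\begin{equation}
\frac{1}{g+2\pi\ap B}=G^{-1}+\theta,\qquad \theta=\frac{\Theta}{2\pi\ap},\qquad
G_s=g_s\,{\det}^{1/2}(1+\theta G).
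\label{swrel}
\end{equation}
Inverting the first relation and taking its symmetric part gives
\begin{equation}
g^{-1}=G^{-1}-\theta G\theta .
\label{ginv}
\end{equation}
We always take the background to be subcritical, $\det(g+2\pi\ap B)<0$, with $g$
and $G$ both Lorentzian.

Choose any frame in which $G=\eta$, and put
\begin{equation}
E_i=\theta^{0i},\qquad M_{ij}=\theta^{ij},\qquad A=1+MM^T,\qquad s=E^TA^{-1}E .
\end{equation}
The symmetric part of $(1+M)^{-1}$ is $A^{-1}$, so
$\det(\eta+\theta)=-(1-s)\det(1+M)$. The background is therefore subcritical
exactly when $s<1$. From Eq.~(\ref{ginv}),
\begin{equation}
g^{00}=-1+E^TE,\qquad g^{i0}=(ME)_i,\qquad g^{ij}=Q_{ij},\qquad Q=A-EE^T .
\end{equation}
Let $a=-A^{-1}ME$. Since $A^{-1}M$ is antisymmetric, $E^Ta=0$. It follows that
$g^{i0}+g^{ij}a_j=0$ and $g^{00}+g^{0j}a_j=-(1-s)$, which determine $g_{00}$ and
$g_{0i}$. Take the spatial axes along the eigenvectors of $Q$, with eigenvalues
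$\lambda_1\le\dots\le\lambda_p$. Completing the square, we have
\begin{equation}
g=N^2\Big[-(dx^0+a_idx^i)^2+\sum_{j=1}^p\frac{(dx^j)^2}{c_j^2}\Big],\qquad
N^2=\frac1{1-s},\qquad c_j^2=\frac{\lambda_j}{1-s}.
\label{cone}
\end{equation}
The shift $a$ is bounded however strong the fields are, because
\begin{equation}
a^Ta=E^T(A-1)A^{-2}E\le s<1 .
\label{shift}
\end{equation}
The number $c_j$ is the round-trip speed of a massless closed string along the
$j$th axis, in units of the open string speed of light.

Set $c_0=1$ and $\rho_j=c_j/c_{j-1}$. We claim that {\em the speeds obey
$\rho_j\ge1$ for all $j$ and
\begin{equation}
\begin{aligned}
\rho_1&=\rho_3\,\rho_5\cdots\rho_p &&\quad(p\ \mbox{odd}),\\
\rho_1&\ge\rho_4\,\rho_6\cdots\rho_p &&\quad(p\ \mbox{even}),
\end{aligned}
\label{sumrule}
\end{equation}
and every set of speeds obeying these conditions comes from a subcritical
background.} An empty product equals one.

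To see this, rotate $M$ into $2\times2$ blocks, with one extra $1\times1$ zero
block if $p$ is odd. There are $m=\lceil p/2\rceil$ blocks. On the $k$th block
$A$ is a number $\beta_k$, and we order them as $1\le\beta_1\le\dots\le\beta_m$.
For odd $p$ we put the $1\times1$ block first, so that $\beta_1=1$. A rotation
inside each block leaves $E$ with a single component $\hat E_k$ there. Hence $Q$
has one eigenvalue $\beta_k$ for each $2\times2$ block. Its other eigenvalues
$\mu_1\le\dots\le\mu_m$ are those of ${\rm diag}(\beta_k)-\hat E\hat E^T$, so that
\begin{equation}
\prod_{l}(x-\mu_l)=\prod_l(x-\beta_l)\Big(1+\sum_k\frac{\hat E_k^2}{x-\beta_k}\Big).
\label{secular}
\end{equation}
As for any negative rank one perturbation \cite{hj}, they interlace:
\begin{equation}
\mu_1\le\beta_1\le\mu_2\le\beta_2\le\dots\le\mu_m\le\beta_m .
\label{interlace}
\end{equation}
At $x=0$, Eq.~(\ref{secular}) gives $1-s=\prod_k\mu_k/\beta_k$. Thus $s<1$ is
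equivalent to $\mu_1>0$, and
\begin{equation}
\rho_1^2=\frac{\mu_1}{1-s}=\beta_1\prod_{k=2}^m\frac{\beta_k}{\mu_k}\ \ge 1 .
\label{rhoone}
\end{equation}
For even $p$ the ordered list of the $\lambda_j$ is
$(\mu_1,\beta_1,\mu_2,\beta_2,\dots)$, so $\beta_k/\mu_k=\rho_{2k}^2$. For odd $p$
it is $(\mu_1,\mu_2,\beta_2,\mu_3,\beta_3,\dots)$, so
$\beta_k/\mu_k=\rho_{2k-1}^2$ for $k\ge2$. Substituting in Eq.~(\ref{rhoone})
proves Eq.~(\ref{sumrule}).

The converse is trivial for $p=1$. For $p\ge2$, let the $\rho_j$ be given. Put
$\lambda_2=1$ for odd $p$ and $\lambda_2=\rho_1^2/(\rho_4\rho_6\cdots\rho_p)^2$
for even $p$, and fix the other eigenvalues by $\lambda_j=\rho_j^2\lambda_{j-1}$,
$j\ge2$. The lists above then define $\beta_k\ge1$ and $\mu_k>0$ obeying
Eq.~(\ref{interlace}). The $\beta_k$ determine a matrix $M$. If the inequalities
in (\ref{interlace}) are strict, Eq.~(\ref{secular}) is solved by
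\begin{equation}
\hat E_k^2=\frac{\prod_l(\beta_k-\mu_l)}{\prod_{l\ne k}(\beta_k-\beta_l)} .
\end{equation}
This is positive, since the numerator and the denominator each have $m-k$ negative
factors. The non-strict case follows by taking a limit, because
$\sum_k\hat E_k^2=\sum_k(\beta_k-\mu_k)$ stays bounded. The background is
subcritical since $\mu_1>0$, and Eq.~(\ref{rhoone}) returns the prescribed
$\rho_1$.

The inequality $c_1\ge1$ reflects the known fact that the open string cone lies
inside the closed string cone \cite{gh}. For $p=3$ the sum rule reads
$c_3=c_1c_2$. This is the counterpart of Boillat's relation among the three axes
of a wave front, reviewed in section 2.2 of \cite{gh}. For the classification we
need all $p$, and we need the converse.

\section{The Nature of V-duality: Classification}

We first say what we mean by a decoupling limit. The matrix $K=\Theta G$ belongs
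to the Lorentz algebra of $G$. By the standard normal form, it is an orthogonal
sum of rotations in space-like planes, a zero block, and at most one further
block. The latter is either a boost in two dimensions or a null rotation in three.
Let $\pm2\pi\ap_*$ be the eigenvalues of the boost block, with $\ap_*=0$ if there
is none. By Eq.~(\ref{swrel}) the background is subcritical when
$\det(1+K/2\pi\ap)>0$, that is, when $\ap>\ap_*$.

A {\em decoupling limit} is a sequence of subcritical backgrounds, labelled by
$\e\to0$, such that
\begin{equation}
G_\e\to G,\qquad \Theta_\e\to\Theta,\qquad \ap_\e\to\ap_*(G,\Theta),\qquad
G_s\,\ap^{(p-3)/2}\ \mbox{fixed},
\label{limit}
\end{equation}
with $G$ nondegenerate. It is an NCOS limit if $\ap_*>0$, and $\ap_*$ is then the
usual $\ap_{\rm eff}$. It is an NCYM limit if $\ap_*=0$. We call the limit
{\em regular} if $G$ and $\Theta$ are held fixed and only $\ap$
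varies.\footnote{A common rescaling of $g$ and $\ap$ has no physical effect, and we
have used it to make $G$ finite. A scalar factor in $\Theta_\e$ that tends to one
can be absorbed in $\ap_\e$ without changing $g_\e$ or $\theta_\e$. With these
conventions both limits of \cite{clw} are regular.} We pass to subsequences when
necessary, and our orthogonal groups include reflections.

A Lorentz transformation $\Lambda_\e\in O(g_\e)$ changes $B_\e$ to
$\Lambda_\e^TB_\e\Lambda_\e$. It leaves $g_\e$, $\ap_\e$, $g_s$ and $G_s$
unchanged, and it sends the other moduli to
\begin{equation}
G'_\e=\Lambda_\e^TG_\e\Lambda_\e,\qquad
\Theta'_\e=\Lambda_\e^{-1}\Theta_\e\Lambda_\e^{-T}.
\label{action}
\end{equation}
If $\Lambda_\e$ converges, the new backgrounds again form a decoupling limit. We
define the {\em V-duality group} $\V$ to be the set of limits of such sequences.
Divergent $\Lambda_\e$ are treated in the next section.

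By a convergent change of coordinates we can set $G_\e=\eta$ and use
Eq.~(\ref{cone}). Along a subsequence the principal axes converge, the shift
converges by Eq.~(\ref{shift}), and each $\rho_j$ has a limit in $[1,\infty]$.
Define
\begin{equation}
J=\{\,j:\ \rho_j\to\infty\,\}\subset\{1,\dots,p\}.
\end{equation}
Cut the list of directions $0,1,\dots,p$ just before each $j\in J$. This gives
$k=|J|+1$ blocks of sizes $(d_1,\dots,d_k)$, which we call the {\em type} of the
limit. After a further change of coordinates, which converges to an invertible one,
\begin{equation}
g_\e=w_1\eta_1\oplus w_2\eta_2\oplus\dots\oplus w_k\eta_k,\qquad
w_{a+1}/w_a\to0 .
\label{blocks}
\end{equation}
Here $\eta_1={\rm diag}(-1,1,\dots,1)$ and the other $\eta_a$ are unit matrices.
In these coordinates
\begin{equation}
\V=\begin{pmatrix}
O(1,d_1-1)&0&\cdots&0\\
*&O(d_2)&\cdots&0\\
\vdots&\vdots&\ddots&\vdots\\
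*&*&\cdots&O(d_k)
\end{pmatrix},
\label{group}
\end{equation}
where the starred blocks are arbitrary.

This is one of the limit groups of \cite{cdw}, and it is quickly verified. Suppose
$\Lambda_\e\to L$. Since $\det L=\pm1$, the inverses converge as well. The Lorentz
condition reads
\begin{equation}
(\Lambda_\e^{-1})_{ba}=\frac{w_a}{w_b}\,\eta_b\,[(\Lambda_\e)_{ab}]^T\eta_a .
\end{equation}
For $a<b$ it forces $L_{ab}=0$, and for $a=b$ it then gives
$L_{aa}\in O(\eta_a)$. Conversely, the block diagonal elements of (\ref{group})
already lie in $O(g_\e)$. If $Z$ is strictly block lower triangular, then
$Z-g_\e^{-1}Z^Tg_\e$ is a Lorentz generator that tends to $Z$, so $e^Z\in\V$.
These two kinds of elements generate (\ref{group}).

We call the elements $e^Z$ boosts. A finite entry $v$ in the block $(b,a)$ comes
from a rapidity or angle $v\sqrt{w_b/w_a}$, which generalizes the infinitesimal
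rapidity found in \cite{cw,clw}. For $k=2$ the boosts commute, and we call
(\ref{group}) a {\em Galilean group}. In general they form a nilpotent group of
class $k-1$.

We can now state the classification. {\em A set $J$ is realized by a decoupling
limit of Dp-branes if and only if it satisfies the following rule:}
\begin{equation}
\begin{aligned}
&p\ \mbox{odd}:&&1\in J\ \mbox{ exactly when $J$ contains an odd number}\ \ge3,\\
&p\ \mbox{even}:&&1\in J\ \mbox{ whenever $J$ contains an even number}\ \ge4 .
\end{aligned}
\label{rule}
\end{equation}
Necessity is immediate from Eq.~(\ref{sumrule}). For sufficiency, take
$\rho_j=1/\e$ for the $j\ge2$ in $J$, and $\rho_j=1$ for the other $j\ge2$. For
odd $p$, fix $\rho_1$ by Eq.~(\ref{sumrule}). For even $p$, take
$\rho_1=\e^{-1}\rho_4\rho_6\cdots\rho_p$ if $1\in J$, and $\rho_1=1$ otherwise.
The converse in section 2 provides subcritical $\theta_\e$ with these speeds and
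$G=\eta$. It remains to choose $\ap_\e$. If $\theta_\e$ is unbounded, take
$\ap_\e\propto1/\|\theta_\e\|$. A subsequence is then an NCYM limit with
$\Theta\ne0$. If $\theta_\e$ is bounded and $J$ is not empty, Eq.~(\ref{cone})
requires $s\to1$. The field becomes critical, and constant $\ap$ gives an NCOS
limit. The empty set is realized by ordinary Yang-Mills theory.

Counting the solutions of (\ref{rule}), including the uncontracted Lorentz group,
gives $2^{p-1}$ types for odd $p$ and $2^{p-1}+2^{p/2}$ for even $p$. For
$p=2,3,4,5$ the numbers are $4,4,12,16$. The D3-brane has exactly the types
\begin{equation}
(4),\qquad(2,2),\qquad(1,2,1),\qquad(1,1,1,1),
\label{dthree}
\end{equation}
and both examples of \cite{clw} are of type $(2,2)$. For every $p\ge2$ the set
$J=\{1,\dots,p\}$ is allowed, so the nilpotency class can be as large as $p$. The
ordinary Galilei group, of type $(1,p)$, occurs only for even $p$. Time always
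lies in the first block, so a Carrollian contraction never occurs.

\section{The Equivalence of V-dual Theories: Arbitrary Boosts}

Infinite boosts are not harmless in general, since one of them turns a magnetic
field into a null field \cite{aor,co}. Let $\Lambda_\e\in O(g_\e)$ now be
completely arbitrary. We assume only that the transformed moduli (\ref{action})
have limits $G'$ and $\Theta'$. We show first that {\em there is always a constant
matrix $L$ with}
\begin{equation}
G'=L^TGL,\qquad\Theta'=L^{-1}\Theta L^{-T},\qquad\det L=\pm1 .
\label{equiv}
\end{equation}

Set $G_\e=\eta$. Since $\det G'_\e=-1$, the limit $G'$ is nondegenerate and
Lorentzian. We can therefore write $G'_\e=C_\e^T\eta\,C_\e$ with $C_\e\to C$ and
$\det C=\pm1$. Then $R_\e=\Lambda_\e C_\e^{-1}$ lies in $O(1,p)$, and
\begin{equation}
\hat K_\e\equiv R_\e^{-1}K_\e R_\e=C_\e\,\Theta'_\e G'_\e\,C_\e^{-1}
\label{khat}
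\end{equation}
has a limit $\hat K$ with the same characteristic polynomial as $K$.

The parameter of a null rotation can be set to one by a Lorentz transformation.
Hence the normal form is fixed by the characteristic polynomial together with the
presence or absence of a null block. If $\ap_*>0$, both $K$ and $\hat K$ have a
boost block, and so neither has a null block. If $\ap_*=0$, we use the fact that
the two backgrounds share the same $g_\e$. By Eq.~(\ref{ginv}),
\begin{equation}
\Theta G\Theta=-\lim_{\e\to0}(2\pi\ap_\e)^2g_\e^{-1}=\Theta'G'\Theta' .
\end{equation}
So $K^2$ and $\hat K^2$ have the same rank, and this rank is odd exactly when there
is a null block. In both cases $\hat K=R^{-1}KR$ for some $R\in O(1,p)$, and
$L=RC$ satisfies Eq.~(\ref{equiv}).

Part b) of the conjecture follows, given the usual premise that a decoupled theory
is specified by its limiting moduli. The substitution $x\to Lx$ preserves volume
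and carries $G$ to $G'$. It also intertwines the Moyal products,
$(f\circ L)*_{\Theta'}(h\circ L)=(f*_\Theta h)\circ L$. It therefore maps one NCYM
action to the other, with the same coupling. For NCOS, the primed moduli are also
the limit of the backgrounds $(L^Tg_\e L,\,L^TB_\e L)$. Their worldsheet action
is the original one with $X\to LX$, so the amplitudes agree on every worldsheet
once the momenta are relabelled by $L^T$.

We next ask whether divergent transformations give anything beyond $\V$.
{\em Suppose that the limit is (i) regular, or (ii) of NCOS type, or (iii) has
$p\le3$ and $\Theta\ne0$. Then, along a subsequence,
\begin{equation}
\Lambda_\e=S_\e L_\e,\qquad L_\e\to L\in\V,
\label{factor}
\end{equation}
where $S_\e$ is an exact symmetry of the background.} In particular
Eq.~(\ref{equiv}) holds with $L\in\V$.

It is enough to find bounded $\tilde R_\e\in O(1,p)$ with
$\tilde R_\e^{-1}K_\e\tilde R_\e=\hat K_\e$. Indeed
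$S_\e=R_\e\tilde R_\e^{-1}$ then preserves $\eta$ and $K_\e$, and hence $g_\e$
and $B_\e$. The remaining factor $L_\e=\tilde R_\e C_\e$ is bounded and lies in
$O(g_\e)$, so a subsequence converges to an element of $\V$.

In case (i) $K_\e=K$, and we have just shown that $\hat K$ lies in the orbit of
$K$. Orbits of real algebraic groups are locally closed, so the natural map from
$O(1,p)/{\rm Stab}(K)$ onto the orbit is a homeomorphism \cite{zimmer}. The
convergent sequence $\hat K_\e$ therefore lifts to a convergent sequence
$\tilde R_\e$.

In case (ii) the eigenvalues $\pm2\pi\ap_*$ of $K$ and $\hat K$ are simple. The
corresponding null eigenvectors $n^\pm_\e$ of $K_\e$ and $\hat n^\pm_\e$ of
$\hat K_\e$ can be chosen to converge, with inner product $-1$ in each pair. We
have $R_\e\hat n^\pm_\e=\tau_\e^{\pm1}n^\pm_\e$ for some number $\tau_\e$. Remove
$\tau_\e$ by a transformation in the $n^\pm_\e$ plane, which commutes with
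$K_\e$. The resulting $\tilde R_\e$ maps $\hat n^+_\e+\hat n^-_\e$ to
$n^+_\e+n^-_\e$. These are convergent time-like vectors of fixed norm, so
$\tilde R_\e$ is bounded.

In case (iii), $p=1$ is covered by (ii). For $p=2,3$ the Lorentz algebra consists
of the traceless real or complex $2\times2$ matrices. After absorbing a fixed
element of $O(1,p)$ in $C_\e$, we may take $R_\e$ connected to the identity. Then
$K_\e$ and $\hat K_\e$ have equal determinants as $2\times2$ matrices. As
$K\ne0$, there is a spinor $\xi$ for which $(\xi,K\xi)$ is a basis. The bases
$(\xi,K_\e\xi)$ converge to it, and in them
\begin{equation}
K_\e=\begin{pmatrix}0&-\det K_\e\\1&0\end{pmatrix}.
\end{equation}
The same construction applies to $\hat K_\e$, since $\hat K\ne0$. The change
between the two bases converges, and its adjoint action gives $\tilde R_\e$.

The bound $p\le3$ in (iii) is sharp. Take a D4-brane with $\ap\to0$, fixed
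$\Theta^{34}\ne0$, and $G=-2dx^+dx^-+dy^2$ in the other three directions. Add a
vanishingly small null field $\theta^{-y}=\e$. In these three directions
$g_\e=G-\e^2(dx^+)^2$, and the type is $(3,2)$. The boost of $g_\e$ that sends
$x^+$ to $x^+/\e$ gives $G'=G+(dx^+)^2$ and $\Theta'=\Theta$ in the limit. This
changes the upper left block of $G^{-1}$, which no element of (\ref{group}) does.
The two theories are still equivalent by Eq.~(\ref{equiv}).

\section{NCOS, NCYM and OM Theory: V-duality}

We now compute the groups of all regular limits. On a boost block
Eq.~(\ref{ginv}) gives $g=G/(1-\ap^2_*/\ap^2)$. On a rotation block with
eigenvalues $\pm2\pi ib$ it gives $g=G/(1+b^2/\ap^2)$, and on the zero block
$g=G$. If there is a null block, combine it with the zero block and write
\begin{equation}
G=-2dx^+dx^-+d\vec y^{\,2},\qquad\Theta^{-y^1}=2\pi b,\qquad t=b/\ap .
\end{equation}
In these directions
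\begin{equation}
g=G-t^2(dx^+)^2=-t^2\Big(dx^++\frac{dx^-}{t^2}\Big)^2+d\vec y^{\,2}
+\frac{(dx^-)^2}{t^2}.
\label{null}
\end{equation}
There are three scales, $t^2$, $1$ and $t^{-2}$. The coordinates $\vec z$ of any
rotation blocks share the last scale with $x^-$. If $\nu$ is the number of
rotation blocks, we obtain the following list.
\begin{center}
\begin{tabular}{lll}
\hline
Regular limit & Type & Boosts\\ \hline
NCOS, with any magnetic field & $(2,\ p-1)$ & abelian\\
NCYM without a null block & $(p+1-2\nu,\ 2\nu)$ & abelian\\
NCYM with a null block & $(1,\ p-1-2\nu,\ 2\nu+1)$ & class two\\ \hline
\end{tabular}
\end{center}
Blocks of size zero are omitted. The first line holds for every NCOS limit,
regular or not, because the boost plane converges and $g_\e$ has a nondegenerate
limit on its complement. It includes the parallel electric and magnetic fields
left open in \cite{clw}. For the first two lines, Eq.~(\ref{factor}) proves part
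a) up to rotations and symmetries.

The third line is not a Galilean group. For $\nu=0$ its boosts are
\begin{equation}
x^+\to x^+,\qquad\vec y\to\vec y+\vec v\,x^+,\qquad
x^-\to x^-+\vec\omega\cdot\vec y+\sigma x^+ .
\label{heis}
\end{equation}
They compose by the Heisenberg law
\begin{equation}
(\vec v,\vec\omega,\sigma)(\vec v\,',\vec\omega',\sigma')=
(\vec v+\vec v\,',\ \vec\omega+\vec\omega',\ \sigma+\sigma'+\vec\omega\cdot\vec v\,').
\end{equation}
The reason can be read from Eq.~(\ref{null}). The parameter $\vec v$ comes from a
boost of rapidity $v/t$, the parameter $\vec\omega$ from a rotation by an angle
$\omega/t$, and $\sigma$ from a boost of rapidity $\sigma/t^2$. The commutator of
the first two is of order $1/t^2$, which is just what is needed to survive.

Part a) still holds here in a weaker form. For any $\nu$, the transformations
(\ref{heis}) with $\vec\omega=\vec v$ and $\sigma=\vec v^{\,2}/2$ preserve $G$ and
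$\Theta$. By factoring out one of them we can set $\vec v=0$ in any boost. What is
left shifts $(x^-,\vec z)$ by linear functions of $(x^+,\vec y)$, and these shifts
are the boosts of a Galilean group. Thus in every regular limit the V-dual moduli
are obtained by a Galilean boost and a block diagonal element of (\ref{group}).

Even this weaker form fails for general limits. Take a D4-brane with
$\vec y=(x^1,x^2)$, $\vec z=(x^3,x^4)$ and
\begin{equation}
G=\eta,\qquad\theta^{12}=\frac1\e,\qquad\theta^{34}=\frac1{\e^2},\qquad
\ap\propto\e^2 .
\end{equation}
This is an NCYM limit with $\Theta^{34}\ne0$. Its speeds are
$c_1=c_2\sim\e^{-1}$ and $c_3=c_4\sim\e^{-2}$, so its type is $(1,2,2)$. The
boosts produce the eight-parameter family
\begin{equation}
G'=-(dx^0)^2+(d\vec y+\vec v\,dx^0)^2+(d\vec z+\omega\,d\vec y+\vec\sigma\,dx^0)^2,
\label{dfour}
\end{equation}
where $\omega$ is a $2\times2$ matrix.

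Suppose that this family lay in one orbit of some Galilean group, in any basis.
Such a group preserves a subspace $W$, on which it acts through a compact group,
and a quadratic form $\gamma_{\mu\nu}$ of rank $5-\dim W$. The restriction of $G'$
to $W$ is then bounded along the orbit. By Eq.~(\ref{dfour}) this forces $W$ into
the $\vec z$-plane, so $\gamma$ has rank at least three. Also
$\gamma_{\mu\nu}G'^{\mu\nu}$ is constant along the orbit. At fixed $\omega$ we
have $G'^{\mu\nu}=-U^\mu U^\nu+{\rm const}$, where
$U=(1,-\vec v,\,\omega\vec v-\vec\sigma)$ runs over all vectors with $U^0=1$. So
$\gamma(U,U)$ is constant on this hyperplane, which means that
$\gamma\propto(dx^0)^2$. This contradicts the bound on its rank, and part a) is
false for this limit.

Finally, the types (\ref{dthree}) can be displayed in a way that extends to the
M5-brane. For the (F, D3) and (D1, D3) bound states of \cite{clw}, with angle
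$\alpha$,
\begin{equation}
g\propto G_\parallel+\cos^2\!\alpha\;G_\perp .
\end{equation}
Here $G_\parallel$ and $G_\perp$ are the restrictions of $G$ to a time-like
$q$-plane and to its orthogonal $q$-plane, with $q=2$. The same formula holds with
$q=3$ for the (M5, M2) bound state, if $G$ is the open membrane metric; see
Eqs.~(3.8) and (3.10) of \cite{om} at zero boost. In a frame with $G=\eta$, a
spatial rotation brings any time-like $q$-plane to the span of
$\pa_1,\dots,\pa_{q-1}$ and $\cosh\chi\,\pa_0+\sinh\chi\,\pa_{2q-1}$. Completing
the square gives the form (\ref{cone}), up to an overall factor, with $|a|<1$ and
\begin{equation}
\begin{gathered}
c_1=\dots=c_{q-1}=c,\qquad c_q=\dots=c_{2q-2}=\frac{c}{\cos\alpha},\qquad
c_{2q-1}=\frac{c^2}{\cos\alpha},\\
c^2=1+\sin^2\!\alpha\,\sinh^2\!\chi .
\end{gathered}
\end{equation}
Null backgrounds are included as $\alpha\to0$ at fixed $c$. The only ratios that
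can diverge are $c$ and $1/\cos\alpha$. For $q=2$ this reproduces
(\ref{dthree}). For the M5-brane it gives the four types
\begin{equation}
(6),\qquad(3,3),\qquad(1,4,1),\qquad(1,2,2,1).
\end{equation}
The boost of OM theory found in \cite{om} belongs to the second.

\section{Holography and V-duality}

The solution for $n$ Dp-branes in a general constant background was given in
\cite{berman}, Eqs.~(15)--(17) and (44). We take $p\le5$. In our notation the
metric plus $2\pi\ap$ times the two-form is $(H^{1/2}G^{-1}+\theta)^{-1}$ along the
brane, and the transverse metric is $H^{1/2}(dr^2+r^2d\Omega^2_{8-p})$. The dilaton
and the harmonic function are
\begin{equation}
e^\phi=\frac{G_sH^{(3-p)/4}}{{\det}^{1/2}(1+H^{-1/2}\theta G)},\qquad
H=1+\frac{k_p\,n\,G_s\,\ap^{(7-p)/2}}{r^{7-p}},
\end{equation}
where $k_p$ is a numerical constant and $k_3=4\pi$. The RR fields are built
covariantly from the same data.

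Put $r=\ap u$ and $\kappa=k_p\,n\,G_s\,\ap^{(p-3)/2}$. In any decoupling limit
(\ref{limit}), the combination $\ap H^{1/2}$ tends at fixed $u$ to
\begin{equation}
\arun(u)=\Big(\ap^2_*+\frac{\kappa}{u^{7-p}}\Big)^{1/2}.
\label{run}
\end{equation}
Since $\arun>\ap_*$, all the matrices involved remain invertible, and we obtain
\begin{equation}
\begin{aligned}
\frac{ds^2}{\ap}&=\frac1{\arun}
\Big[G^{-1}-\frac{\Theta G\Theta}{(2\pi\arun)^2}\Big]^{-1}_{\mu\nu}dx^\mu dx^\nu
+\arun\,(du^2+u^2d\Omega^2_{8-p}),\\
B&=\big[(2\pi\arun G^{-1}+\Theta)^{-1}\big]_A,\qquad
e^\phi=\frac{\kappa}{k_pn}\,
\frac{(\arun)^{(3-p)/2}}{{\det}^{1/2}(1+K/2\pi\arun)},
\end{aligned}
\label{dual}
\end{equation}
where $[\ ]_A$ is the antisymmetric part. Along the brane these are the
Seiberg-Witten relations with $\ap$ replaced by $\arun$, which is the holographic
correspondence of \cite{lw,cw}. For $p=3$ and $\ap_*=\ap_{\rm eff}$,
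Eq.~(\ref{run}) is the running tension of \cite{clw}, with
$R^4=\kappa/\ap^2_*$.

Two consequences follow. First, the solution (\ref{dual}) depends only on the
limiting moduli, and does so covariantly. By Eq.~(\ref{equiv}), any two
Lorentz-related backgrounds that both decouple have gravity duals related by
$x\to Lx$. They have the same $\ap_*$ and $\kappa$, and hence the same running
tension. This extends the invariance found in \cite{clw} to every background and
every Lorentz transformation.

Second, the metric along the brane at radius $u$ is, up to a factor, the metric
(\ref{ginv}) with $G$ and $\Theta$ fixed and $\ap=\arun(u)$. As $u\to\infty$,
$\arun$ decreases to $\ap_*$. The radial flow is thus itself a regular decoupling
limit. {\em The groups in the table of section 5 are the limits, as $u\to\infty$,
of the Lorentz groups of the slices of constant $u$.} They can therefore be read
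from the gravity dual alone.

For the light-like D3-brane, the Heisenberg group (\ref{heis}) generates the family
\begin{equation}
\begin{aligned}
\frac{ds^2}{\ap}={}&\frac{u^2}{\sqrt\kappa}\Big[
-2dx^+(dx^-+\vec\omega\cdot d\vec y+\sigma dx^+)
-\frac{b^2u^4}{\kappa}(dx^+)^2+(d\vec y+\vec v\,dx^+)^2\Big]\\
&+\sqrt\kappa\Big(\frac{du^2}{u^2}+d\Omega_5^2\Big),\\
2\pi B={}&\frac{b\,u^4}{\kappa}\,dx^+\wedge dy^1,\qquad e^\phi=G_s .
\end{aligned}
\end{equation}
At $\vec v=\vec\omega=0$ and $\sigma=0$ this is the solution of \cite{aor}.

\section{Conclusions and Discussions}

Before summarizing, we comment on the scope of the results. V-duality compares
backgrounds with the same closed string metric. One can also act on $\Theta$ with
a finite Lorentz transformation of the open string metric, as in \cite{co}. That
gives a decoupling limit too, but in general with a different $g_\e$, so it does
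not conflict with Eq.~(\ref{factor}). For a similar reason, the group $\V$ of a
non-regular limit depends on how the limit is approached. The D4-brane of section
5 is an example, since its weaker magnetic field shapes $\V$ but drops out of
$\Theta$. The regular groups depend only on the decoupled theory.

We have taken the conditions (\ref{limit}) as the definition of decoupling. We have
not rederived the decoupling of the bulk modes, which is expected only for
$p\le5$, although the algebra of sections 2 to 4 holds for all $p$. The
worldvolume was noncompact throughout; on a torus $L$ would also act on the
lattice. For the M5-brane we classified the groups for the backgrounds stated, and
did not prove an analogue of section 4.

Within this setting both parts of the V-duality conjecture are decided. Theories
decoupled from Lorentz-related backgrounds are always equivalent, and they have the
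same gravity dual up to a change of coordinates and the same running tension. The
V-duality groups are exactly the groups (\ref{group}) allowed by the rule
(\ref{rule}). Among regular noncommutative limits they are Galilean unless $\Theta$
has a null block, and even then Galilean boosts suffice up to rotations and
symmetries. For general limits they do not suffice.

It would be interesting to know whether the groups with three or more blocks are
the tangent space symmetries of closed string sectors, as the two-block groups are
in \cite{go,dgk,blo}.

\end{document}
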